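\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{FACT}[THM]{Fact}
\newtheorem{CLAIM}{Claim}
\numberwithin{equation}{section}

\title{A short proof for $1$-factors with prescribed lengths in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every strongly $100t$-connected tournament can be partitioned into $t$ cycles of arbitrary prescribed lengths, each passing through a prescribed vertex. Kang and Kim proved this with $10^{50}t$ in place of $100t$. Our proof is short and elementary. It removes shortest paths from the tournament one at a time, and the only results it quotes are the classical theorems of Moon and Hall.
\end{abstract}

\maketitle

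\section{Introduction}\label{sec:intro}

\subsection{Partitioning a tournament into cycles of prescribed lengths}
A collection of vertex-disjoint cycles covering all vertices of a tournament is called a \emph{$1$-factor}. By a theorem of Camion~\cite{camion}, strong connectivity guarantees a $1$-factor consisting of a single cycle. Moon~\cite{moon} showed that it even guarantees cycles of all lengths through every vertex.

More cycles require higher connectivity. Reid~\cite{reid} and Song~\cite{song} proved that, with one exception, a strongly $2$-connected tournament on at least six vertices splits into two cycles, and that their lengths can be chosen freely. Chen, Gould and Li~\cite{cgl} answered a question of Bollob\'as by finding a $1$-factor with $t$ cycles in every strongly $t$-connected tournament on at least $8t$ vertices. Their result gives no control over the lengths. Song~\cite{song} asked for the least $f(t)$ such that every sufficiently large strongly $f(t)$-connected tournament has $1$-factors with $t$ cycles of all possible lengths. It is known that $f(t)\geq t$, and equality is conjectured.

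K\"uhn, Osthus and Townsend~\cite{kot} obtained the bound $f(t)=O(t^4\log t)$. They asked for a linear bound, as did Pokrovskiy~\cite{pok-ham}. Kang and Kim~\cite[Theorem~1.1]{kk} settled this question by showing that connectivity $10^{50}t$ is enough, even if each cycle has to contain a given vertex. We give a much shorter proof of their theorem, which also yields a smaller constant.

\begin{THM}\label{thm:cycle}
Let $t\in\mathbb{N}$, let $T$ be a strongly $100t$-connected tournament on $n$ vertices, and let $x_1,\dots,x_t$ be distinct vertices of $T$. Suppose that $\ell_1,\dots,\ell_t\geq 3$ are integers with sum $n$. Then $T$ has a $1$-factor with cycles $C_1,\dots,C_t$ such that, for each $i\in[t]$, the cycle $C_i$ has length $\ell_i$ and passes through $x_i$.
\end{THM}

In particular, $t\leq f(t)\leq 100t$. Kang and Kim also proved a theorem on partitions into large strongly $k$-connected parts, which we do not consider here. For further results in that direction, see Gir\~ao and Letzter~\cite{gl} and Qi, Yan and Zhou~\cite{qyz}.

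\subsection{Relation to earlier proofs}
The proof in~\cite{kk} constructs many more linkage structures than there are cycles, and joins them up simultaneously using Pokrovskiy's linkage theorem~\cite{pok-link}. It then discards most of these structures and reassigns their vertices through several layers of exceptional sets. Short cycles are obtained from the bipartition theorem of Kim, K\"uhn and Osthus~\cite{kko}, and for this the parts have to be strongly $10^9$-connected.

We build just one set for each cycle, and we build it out of at most two shortest paths and a bounded number of other vertices. Deleting any part of a shortest path lowers the connectivity and the minimum degrees of a tournament by at most four (Lemma~\ref{lem:geodesic}). So the paths can be found one after another, and whatever part of a path we do not need is simply left in the tournament. No linkage or partition theorem is required.

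Several of our ingredients are known. Thomassen~\cite{thomassen} proved that highly connected tournaments have non-separating paths, and his argument was extended in~\cite{kko}. Lemma~\ref{lem:geodesic} is a variant of this result, and its degree statement is close to an observation on minimal path systems in~\cite{gl}. Joining two almost dominating sets by a path, as in Lemma~\ref{lem:walk}, is an idea of K\"uhn, Lapinskas, Osthus and Patel~\cite{klop} that is also used in~\cite{gl,kk,kko,kot}. In Section~\ref{sec:derivation} we follow~\cite{kk} in placing each exceptional vertex together with a suitable neighbor and distributing the other vertices by a perfect matching. What is new is the sequential construction in Section~\ref{sec:main}, including its treatment of the prescribed vertices.

\section{Preliminaries and Tools}\label{sec:prelim}

\subsection{Basic terminology}
We write $[t]:=\{1,\dots,t\}$. Paths, walks and cycles are directed, and a single vertex counts as a path. Let $D$ be a tournament. We write $|D|$ for its number of vertices, $D[U]$ for the subtournament induced by $U$, and $D\setminus U$ for $D[V(D)\setminus U]$. The letter $\sigma$ always denotes a sign in $\{+,-\}$. A \emph{$\sigma$-neighbor} is an out-neighbor if $\sigma=+$ and an in-neighbor if $\sigma=-$. The set of $\sigma$-neighbors of $v$ is $N_D^\sigma(v)$, its size is $d_D^\sigma(v)$, and $\delta^\sigma(D):=\min_{v}d^\sigma_D(v)$.

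We call $D$ \emph{strongly $k$-connected} if $|D|>k$ and $D\setminus Z$ is strongly connected whenever $|Z|<k$. The largest such $k$ is denoted by $\kappa(D)$. We have
\[
\kappa(D)\leq\delta^\sigma(D)\leq (|D|-1)/2,
\]
and deleting a vertex lowers each of $\kappa$, $\delta^+$ and $\delta^-$ by at most one.

A non-empty vertex set is \emph{strong} if it induces a strongly connected tournament. In particular, singletons are strong. A strong set remains strong if we add to it the vertices of a walk that starts and ends in it. A \emph{geodesic} of $D$ is a path that is a shortest path in $D$ from its first vertex to its last vertex.

\subsection{Some lemmas}
We use the following theorem of Moon, which contains Camion's theorem.

\begin{THM}[Moon~\cite{moon}]\label{thm:moon}
If $D$ is a strongly connected tournament and $3\leq \ell\leq |D|$, then every vertex of $D$ lies on a cycle of length $\ell$.
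\end{THM}

We also need a standard consequence of Hall's marriage theorem.

\begin{FACT}\label{fact:hall}
Let $G$ be a bipartite graph with parts $A$ and $B$ of the same size. Suppose that each vertex of $A$ has at most $\alpha$ non-neighbors in $B$, each vertex of $B$ has at most $\beta$ non-neighbors in $A$, and $\alpha+\beta\leq |A|$. Then $G$ has a perfect matching.
\end{FACT}
\begin{proof}
Otherwise Hall's theorem gives non-empty sets $A'\subseteq A$ and $B'\subseteq B$ with no edge between them and $|A'|+|B'|>|A|$. But $|B'|\leq\alpha$ and $|A'|\leq\beta$.
\end{proof}

The next lemma shows that geodesics are short, and that deleting vertices from a geodesic costs little, however many we delete.

\begin{LEM}\label{lem:geodesic}
Let $P$ be a geodesic of a tournament $D$ with $\kappa(D)\geq5$, and let $S\subseteq V(P)$. Then
\begin{enumerate}[label=\rm(\roman*)]
\item $|V(P)|\leq |D|/\kappa(D)+2$,
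\item $\delta^\sigma(D\setminus S)\geq\delta^\sigma(D)-4$ for each $\sigma$, and
\item $\kappa(D\setminus S)\geq\kappa(D)-4$.
\end{enumerate}
\end{LEM}
\begin{proof}
Let $k:=\kappa(D)$ and $P=(p_0,\dots,p_m)$, and let $\rho(v)$ be the distance from $p_0$ to $v$ in $D$. Then $\rho(p_j)=j$, and $\rho$ increases by at most one along any edge.

(i) For $0<j<m$, the set $\rho^{-1}(j)$ separates $p_0$ from $p_m$, so it has at least $k$ vertices. Hence $(m-1)k\leq|D|$.

(ii) Suppose that a vertex $v$ has more than four out-neighbors on $P$. One of them is $p_j$ with $j\geq4$, so $\rho(v)\geq3$. Therefore $v$ sends an edge to every out-neighbor of $p_0$, and at most one of these lies on $P$. It follows that every vertex of $D$ has at least $\delta^+(D)-4$ out-neighbors outside $P$. Reversing all edges gives the statement for in-neighbors.

(iii) The proof of (ii) shows that $|D\setminus S|>k-4$. Suppose that $D\setminus(S\cup Z)$ is not strongly connected for some set $Z\subseteq V(D)\setminus S$ with $|Z|\leq k-5$. Partition its vertices into non-empty sets $U$ and $U'$ with no edge from $U$ to $U'$, and let $h:=\max_{u\in U}\rho(u)$. Each vertex of $U'$ sends an edge to every vertex of $U$, so $\rho\geq h-1$ on $U'$. Consequently there is no edge from
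\[
U\cup\{p_j\in S: j\leq h-3\}\qquad\text{to}\qquad U'\cup\{p_j\in S:j\geq h+2\}.
\]
These two sets cover all of $V(D)$ except $Z$ and at most four vertices of $S$. This contradicts $\kappa(D)=k$.
\end{proof}

With a few extra vertices, a geodesic can be turned into a walk that has prescribed ends and almost dominates the tournament in both directions.

\begin{LEM}\label{lem:walk}
Let $y$ and $z$ be vertices of a strongly connected tournament $D$. There is a walk from $y$ to $z$ whose vertex set $H$ has the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $H$ consists of the vertices of a geodesic of $D$ and at most $14$ other vertices.
\item For each $\sigma$, at most $\delta^\sigma(D)/32$ vertices of $D\setminus H$ have no $\sigma$-neighbor in $H$.
\end{enumerate}
\end{LEM}
\begin{proof}
Let $U_0:=V(D)$. For $j=1,\dots,6$, as long as $U_{j-1}\neq\emptyset$, choose a vertex $a_j$ of minimum out-degree in $D[U_{j-1}]$ and let $U_j:=U_{j-1}\cap N_D^+(a_j)$. Then $|U_1|=\delta^+(D)$ and $|U_j|\leq|U_{j-1}|/2$. We obtain a path $(a_1,\dots,a_r)$ with $r\leq6$ and $|U_r|\leq\delta^+(D)/32$. Any vertex outside this path that has no out-neighbor on it belongs to $U_r$.

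As observed by Landau~\cite{landau}, there is a path of length at most two from $y$ to $a_1$. Indeed, otherwise $a_1$ sends an edge to $y$ and to every out-neighbor of $y$, contrary to the choice of $a_1$.

Reversing all edges in this argument gives a path $(b_s,\dots,b_1)$ with $s\leq6$ such that at most $\delta^-(D)/32$ vertices outside it have no in-neighbor on it. It also gives a path of length at most two from $b_1$ to $z$. Now walk from $y$ to $a_1$, along $(a_1,\dots,a_r)$, along a geodesic from $a_r$ to $b_s$, along $(b_s,\dots,b_1)$, and from $b_1$ to $z$. This walk has at most seven vertices before the geodesic and at most seven after it.
\end{proof}

We will deduce Theorem~\ref{thm:cycle} from the following lemma. It provides a strong set for each cycle, which either has the right size already or can be extended by almost any unused vertex. The lemma is proved in Section~\ref{sec:main}.

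\begin{LEM}\label{lem:main}
Under the assumptions of Theorem~\ref{thm:cycle}, there are pairwise disjoint strong sets $W_1,\dots,W_t\subseteq V(T)$ such that the following hold for all $i\in[t]$ and each $\sigma$, where $R:=T\setminus\bigcup_{j\in[t]}W_j$.
\begin{enumerate}[label=\rm(A\arabic*)]
\item\label{A1} $x_i\in W_i$ and $|W_i|\leq\ell_i$.
\item\label{A2} $R$ is non-empty and $\delta^\sigma(R)\geq75t$.
\item\label{A3} If $|W_i|<\ell_i$, then at most $\delta^\sigma(R)/24$ vertices of $R$ have no $\sigma$-neighbor in $W_i$.
\end{enumerate}
\end{LEM}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:main}

\noindent{\bf Outline of the proof.}
We would like to take the indices $i$ in turn, join an out-neighbor of $x_i$ to an in-neighbor of $x_i$ by Lemma~\ref{lem:walk}, and shrink the resulting set by Moon's theorem if it is too large. By Lemma~\ref{lem:geodesic}, the unused part of $T$ stays highly connected. The only obstacle is that an earlier walk might use up all the out-neighbors or all the in-neighbors of a later $x_i$. To prevent this, in Step~1 we put each $x_i$ into a strong set which either has size $\ell_i$ or has too many neighbors to lose them all. The walks are added in Step~2.

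\medskip

Let $X:=\{x_1,\dots,x_t\}$, and note that $n>200t$. Throughout, $D$ denotes the tournament on the vertices that are still unused, starting with $D=T\setminus X$. Each of Steps~1 and~2 has at most $t$ \emph{rounds}. In a round we \emph{select} the vertices of a geodesic of the current $D$ and some further vertices of $D$, at most $2$ in Step~1 and at most $14$ in Step~2. We then delete some of the selected vertices from $D$.

By Lemma~\ref{lem:geodesic}, a round lowers each of $\kappa(D)$, $\delta^+(D)$ and $\delta^-(D)$ by at most $6$ in Step~1 and by at most $18$ in Step~2. So at all times
\begin{equation}\label{eq:conn}
\kappa(D)\geq 100t-t-6t-18t=75t.
\end{equation}
By Lemma~\ref{lem:geodesic}(i), the number of vertices that lie in $X$ or are ever selected is at most
\[
t+2t\Big(\frac{n}{75t}+2\Big)+2t+14t=\frac{2n}{75}+21t<\frac n7<\frac n5-3.
\]
Hence the following holds at all times.
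\begin{equation}\label{eq:room}
\begin{minipage}[c]{0.85\textwidth}\em
Every set of at least $n/5-1$ vertices of $T$ contains two vertices of $D$ that have not been selected so far.
\end{minipage}
\end{equation}

\medskip
\noindent{\bf Step 1. Protecting the prescribed vertices.}

\begin{CLAIM}\label{cl:S}
In at most $t$ rounds we can find pairwise disjoint strong sets $S_1,\dots,S_t$ with $x_i\in S_i$, leaving $D=T\setminus\bigcup_{i\in[t]}S_i$, such that each $i\in[t]$ satisfies one of the following.
\begin{enumerate}[label=\rm(S\arabic*)]
\item\label{S1} $|S_i|=\ell_i$.
\item\label{S2} $|S_i|\leq\ell_i-2$, and for each $\sigma$ some vertex $v\in S_i$ has $d_T^\sigma(v)\geq n/5$.
\end{enumerate}
\end{CLAIM}
\begin{proof}
For each $\sigma$, let
\[
I^\sigma:=\{i\in[t]:d_T^\sigma(x_i)<n/5\}\qquad\text{and}\qquad V^\sigma:=\{v\in V(T):d_T^\sigma(v)\geq2n/5\}.
\]
Then $I^+\cap I^-=\emptyset$ and $V^+\cup V^-=V(T)$. Moreover $|V^\sigma|\geq n/5-1$, because any set of at least $4n/5+1$ vertices contains a vertex with at least $2n/5$ $\sigma$-neighbors in that set.

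For $i\notin I^+\cup I^-$, the set $S_i:=\{x_i\}$ satisfies \ref{S2}. We call the other indices \emph{pending} until their sets have been defined, and we define one set in each round. We will show that, for each pending $j\in I^\sigma$,
\begin{equation}\label{eq:loss}
\text{\em a round deletes at most three $\sigma$-neighbors of $x_j$ from $D$.}
\end{equation}
At the start $x_j$ has at least $99t$ $\sigma$-neighbors in $D$, so it has one for as long as $j$ is pending.

A \emph{route} for $j\in I^+$ is a path in $D$ from $N_T^+(x_j)$ to $V^+$. A \emph{route} for $j\in I^-$ is a path in $D$ from $V^-$ to $N_T^-(x_j)$. By \eqref{eq:conn} and \eqref{eq:room}, every pending index has a route. Among all routes for all pending indices, select a shortest one $P$, and let $i$ be its index. Then $P$ is a geodesic of $D$. We assume that $i\in I^+$, since the other case is obtained by reversing all edges.

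The last vertex $q$ of $P$ lies in $V^+$, so
\[
|N_T^+(q)\cap N_T^-(x_i)|\geq d_T^+(q)-d_T^+(x_i)-1\geq n/5-1.
\]
By \eqref{eq:room}, we can select two distinct vertices $w,w'$ of this set in $D\setminus V(P)$. Both $S:=V(P)\cup\{x_i,w\}$ and $S\cup\{w'\}$ are strong. If $\ell_i\leq|S|+1$, then Theorem~\ref{thm:moon} gives a cycle of length $\ell_i$ through $x_i$ in $T[S\cup\{w'\}]$. We let $S_i$ be its vertex set, so that \ref{S1} holds. Otherwise we let $S_i:=S$, and the vertices $q$ and $x_i$ show that \ref{S2} holds. In both cases we delete $S_i\setminus\{x_i\}$ from $D$.

To prove \eqref{eq:loss}, it suffices to show that $x_j$ has at most one $\sigma$-neighbor on $P$. If $j\in I^+$, then an out-neighbor of $x_j$ on $P$ other than the first vertex would start a shorter route. Now let $j\in I^-$. By the minimality of $P$, every vertex of $P$ other than $q$ lies outside $V^+$, and hence in $V^-$. If such a vertex were an in-neighbor of $x_j$, it would form a one-vertex route for $j$, which is shorter than $P$. This proves \eqref{eq:loss} and the claim.
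\end{proof}

\noindent{\bf Step 2. Construction of the sets $W_1,\dots,W_t$.}
If $i$ satisfies \ref{S1}, let $W_i:=S_i$. We treat the other indices in any order, one in each round.

Consider such an index $i$, and let $D_i$ be the tournament $D$ at the start of its round. By \ref{S2} and \eqref{eq:room}, there are distinct vertices $y,z$ of $D_i$ such that $y$ has an in-neighbor in $S_i$ and $z$ has an out-neighbor in $S_i$. Apply Lemma~\ref{lem:walk} to $D_i$, $y$ and $z$, and select the resulting set $H_i$. Then $S_i\cup H_i$ is strong. If $|S_i\cup H_i|\leq\ell_i$, let $W_i:=S_i\cup H_i$.

Otherwise we contract $S_i$ to a single vertex. More precisely, form a tournament $T^*$ by adding a new vertex $x^*$ to $T[H_i]$, with the edges $\overrightarrow{zx^*}$ and $\overrightarrow{x^*y}$, and with $x^*$ joined to each other vertex of $H_i$ in the same direction as $x_i$ is. The walk from $y$ to $z$ shows that $T^*$ is strongly connected. By \ref{S2} we have $3\leq\ell_i-|S_i|+1\leq|T^*|$, so Theorem~\ref{thm:moon} gives a cycle of length $\ell_i-|S_i|+1$ through $x^*$ in $T^*$. Removing $x^*$ leaves a path in $T[H_i]$ whose first vertex has an in-neighbor in $S_i$ and whose last vertex has an out-neighbor in $S_i$. Adding this path to $S_i$ gives a strong set $W_i$ of size exactly $\ell_i$.

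In both cases we delete $W_i\setminus S_i\subseteq H_i$ from $D$.

\medskip
\noindent{\bf Step 3. Checking \ref{A1}--\ref{A3}.}
By construction, $W_1,\dots,W_t$ are pairwise disjoint strong sets satisfying \ref{A1}. The final tournament $D$ is $R$, so \eqref{eq:conn} gives \ref{A2}. Suppose that $|W_i|<\ell_i$. Then $W_i=S_i\cup H_i$, and $R$ is a subtournament of $D_i\setminus H_i$. We obtained $R$ from $D_i$ in at most $t$ rounds of Step~2, so by \ref{A2},
\[
\delta^\sigma(D_i)\leq\delta^\sigma(R)+18t\leq\tfrac43\,\delta^\sigma(R).
\]
By Lemma~\ref{lem:walk}(ii), at most $\delta^\sigma(D_i)/32\leq\delta^\sigma(R)/24$ vertices of $R$ have no $\sigma$-neighbor in $W_i$. This gives \ref{A3} and proves Lemma~\ref{lem:main}.\qed

\section{Derivation of the main result}\label{sec:derivation}

It remains to distribute the vertices of $R$ among the sets $W_i$. We first place a small number of exceptional vertices greedily, and then place the rest by a matching.

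\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Let $W_1,\dots,W_t$ and $R$ be given by Lemma~\ref{lem:main}, and write $m:=|R|$ and $\delta^\sigma:=\delta^\sigma(R)$. By \ref{A2} we have $m>150t$. Reversing all edges if necessary, we may assume that $\delta^+\leq\delta^-\leq m/2$.

Give each set $W_i$ exactly $\ell_i-|W_i|$ \emph{slots}, so that there are $m$ slots in total. We will place one vertex of $R$ in each slot. A slot of $W_i$ is \emph{$\sigma$-bad} for a vertex $v\in V(R)$ if $v$ has no $\sigma$-neighbor in $W_i$. By \ref{A3}, each slot is $\sigma$-bad for at most $\delta^\sigma/24$ vertices. Let $F^\sigma$ be the set of vertices of $R$ for which more than $m/3$ slots are $\sigma$-bad. Double counting gives $|F^\sigma|\cdot m/3\leq m\delta^\sigma/24$, that is,
\begin{equation}\label{eq:F}
|F^\sigma|\leq\delta^\sigma/8.
\end{equation}

We go through the vertices of $F^+$ and then through those of $F^-$, skipping any vertex that has already been placed. Each of the others is placed together with one neighbor. When we reach $v\in F^\sigma$, it follows from \eqref{eq:F} and $\delta^+\leq\delta^-$ that at most $\delta^\sigma/2\leq m/4$ vertices have been placed. So more than $m/3-m/4>t$ empty slots are $\sigma$-bad for $v$, and two of them belong to the same set $W_i$. Since $\delta^\sigma/2+\delta^\sigma/24<\delta^\sigma$, the vertex $v$ has an unplaced $\sigma$-neighbor $u$ in $R$ which has a $\sigma$-neighbor in $W_i$. Place $u$ and $v$ in these two slots.

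If $\sigma=+$, then every vertex of $W_i$ sends an edge to $v$, and we can walk from $W_i$ to $v$, then to $u$, and back to $W_i$. If $\sigma=-$, we can similarly walk from $W_i$ to $u$, then to $v$, and back to $W_i$. In both cases $W_i\cup\{u,v\}$ is strong.

This process places all of $F^+\cup F^-$, and it places at most $m/4$ vertices in total. Let $A$ be the set of unplaced vertices and $B$ the set of empty slots, so that $|A|=|B|\geq3m/4$. Join $v\in A$ to a slot in $B$ if that slot is neither $+$-bad nor $-$-bad for $v$. In this bipartite graph, each vertex of $A$ has at most $2m/3$ non-neighbors in $B$, and each slot in $B$ has at most $(\delta^++\delta^-)/24\leq m/24$ non-neighbors in $A$. As $2/3+1/24<3/4$, Fact~\ref{fact:hall} gives a perfect matching, and we place the vertices of $A$ accordingly. If $v\in A$ is placed in a slot of $W_i$, then $W_i\cup\{v\}$ is strong.

Let $V_i$ consist of $W_i$ and the vertices placed in its slots. It is a union of strong sets containing $W_i$, so it is strong. The sets $V_1,\dots,V_t$ partition $V(T)$, and $x_i\in V_i$ and $|V_i|=\ell_i\geq3$ for each $i\in[t]$. By Theorem~\ref{thm:moon}, each $T[V_i]$ has a Hamiltonian cycle $C_i$. The cycles $C_1,\dots,C_t$ form the required $1$-factor.
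\end{proof}

\end{document}
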